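\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Optimal Bounds for\\ High Probability Frequency Moment Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many linear measurements of $x\in\R^n$ are needed to estimate $\sum_i|x_i|^p$, $p>2$, within a factor $1\pm\eps$ with probability $1-\delta$? Ganguly and Woodruff proved that $O(n^{1-2/p}(\eps^{-2}\log(1/\delta)+\eps^{-4/p}\log^{2/p}(1/\delta)\log n))$ suffice, and that this is optimal for constant $\eps$. We give short proofs of both statements. Our sketch has the same dimension and update time as theirs. It uses only $4$-wise independent hashing, and its analysis uses only first and second moments and medians. Our lower bound reduces to a calculation with one planted coordinate and a comparison of two binomial distributions. It also gives more: the upper bound is optimal in $\eps$ as well.
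\end{abstract}

\section{Introduction}\label{sec:intro}

In the turnstile model of data streams, a vector $x\in\R^n$ starts at zero and receives updates $x_i\gets x_i+v$, where $v$ may have either sign. Since the work of Alon, Matias and Szegedy \cite{ams}, a basic task in this model has been to estimate the frequency moment $F_p(x)=\sum_i|x_i|^p=\norm{x}_p^p$ in small space. An algorithm \emph{$(\eps,\delta)$-approximates} $F_p$ if, for every $x$, its output lies in $(1\pm\eps)F_p(x)$ with probability at least $1-\delta$.

A \emph{linear sketch} draws a random $r\times n$ matrix $S$, maintains $Sx$, and computes its output from $Sx$ and its random choices. The number $r$ is the \emph{sketching dimension}. Throughout the paper $p$ is a constant, on which all other constants may depend, and we write
\[
\gamma=1-2/p,\qquad L=\ln(1/\delta),\qquad k=L/\eps^2 .
\]

For $1\le p\le2$, dimension $O(k)$ is enough \cite{ams,knw}. For $p>2$ the dimension grows like $n^\gamma$, and Table~\ref{tab} lists some of the work on the remaining factors. In its first four rows, the factor $L$ comes from taking the median of independent runs. Ganguly and Woodruff \cite{gw} discovered that this is wasteful, and they determined the dimension for constant $\eps$. For general $\eps$ their bounds are a factor of up to $\eps^{-2/p}$ apart.

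\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Source & Sketching dimension for $p>2$\\
\hline
Indyk, Woodruff \cite{iw} & $O(n^\gamma(\eps^{-1}\log n)^{O(1)}L)$\\
Andoni, Krauthgamer, Onak \cite{ako} & $O(n^\gamma\eps^{-2-6/p}L\log n)$\\
Andoni \cite{andoni} & $O(n^\gamma\eps^{-O(1)}L\log n)$\\
Ganguly \cite{g11,g15} & $O(n^\gamma(\eps^{-2}L+\eps^{-4/p}L\log n))$\\
Ganguly, Woodruff \cite{gw}; Theorem~\ref{thm:ub} & $O(n^\gamma(\eps^{-2}L+\eps^{-4/p}L^{2/p}\log n))$\\
\hline
Andoni, Nguyen, Polyanskiy, Wu \cite{anpw} & $\Omega(n^\gamma\log n)$\\
Li, Woodruff \cite{lw} & $\Omega(n^\gamma\eps^{-2})$\\
Ganguly, Woodruff \cite{gw} & $\Omega(n^\gamma(\eps^{-2}L+\eps^{-2/p}L^{2/p}\log n))$\\
Theorem~\ref{thm:lb} & $\Omega(n^\gamma(\eps^{-2}L+\eps^{-4/p}L^{2/p}\log n))$\\
\hline
\end{tabular}
\caption{Upper and lower bounds, each to be truncated at $n$.}\label{tab}
\end{table}

The proof in \cite{gw} is long, and we know of no other. The algorithm there combines subsampling with a second hierarchy of ``shelves'' and with sketches over complex roots of unity, and it is analyzed by expanding a moment of order $\log(1/\delta)$. The lower bound expands all moments of a sum of inner products and controls the terms by matchings in multigraphs. Andoni's sketch \cite{andoni} has a short analysis, but it is optimal only for constant $\eps$ and $\delta$.

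\subsection{Our Contributions}

We give a short proof that, for $p>2$, $\delta\le1/3$ and $\eps$ bounded away from $1$, the optimal sketching dimension is
\begin{equation}\label{eq:main}
\Theta\Bigl(\min\bigl\{n,\ n^{1-2/p}\bigl(k+k^{2/p}\log n\bigr)\bigr\}\Bigr),\qquad k=\eps^{-2}\ln(1/\delta).
\end{equation}
The upper bound (Theorem~\ref{thm:ub}) is that of \cite{gw}, including the update time $O(\log n\log(1/\delta))$. The lower bound (Theorem~\ref{thm:lb}) contains that of \cite{gw} and closes the gap in $\eps$. We also recover their $\Omega(k)$ bound for $1\le p<2$ (Theorem~\ref{thm:small}). The only results we quote without proof are textbook facts about divergences, Gaussians, nets and hash families.

The simplification has one cost. At the end of the stream we solve a linear program of size $\mathrm{poly}(n/\delta)$, which is superpolynomial in $n$ when $\delta=n^{-\omega(1)}$. The theorem of \cite{gw} makes no claim about the time for this step.

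\subsubsection{Overview of Upper Bound}

{\bf Random signs remove the bias.} Let $[n]=U_0\supset U_1\supset\cdots$ be obtained by repeated random halving, and let $M_l=2^l\sum_{i\in U_l}|x_i|^p$. We write $F_p=M_0$ as a telescoping sum and estimate each difference $M_l-M_{l+1}$ by substituting estimates for the numbers $|x_i|^p$. This is the recursive sketch of Braverman and Ostrovsky \cite{bo}, which builds on \cite{iw}. They add up the absolute errors, and so need every estimate to have relative error at most $\eps$. But $M_l-M_{l+1}$ is a sum with \emph{fresh random signs}. The errors therefore add up in $\ell_2$, however biased they are. This replaces the Taylor polynomials of \cite{g15} and the roots of unity of \cite{gw}.

Removing bias by telescoping is familiar from multilevel Monte Carlo \cite{giles,rg}. Woodruff, Xie and Zhou \cite{wxz} recently applied it to our problem. They telescope over the accuracy of \textsf{CountSketch} and use $O(n^\gamma\eps^{-2}\log^2n\log^2(1/\eps))$ bits.

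{\bf Caps.} At each level we read the coordinates from a \emph{single} \textsf{CountSketch} table \cite{ccf}. Such readings are mostly noise, so we truncate the $i$th one at a value $h_i$. The vector $h$, which we call a cap, has $\ell_p$-norm $O(\norm{x}_p)$ and dominates nearly all large coordinates. Only the caps cost a factor $\log n$, and they can be crude.

{\bf Sharing the first cap.} We output the median of $O(L)$ copies of this estimator, but all copies use the same cap for their first $\log_2L$ levels. After that, a copy has only $n/L$ coordinates left. The private caps therefore cost $L\cdot(n/L)^\gamma\eps^{-4/p}\log n=n^\gamma k^{2/p}\log n$ in total, which is the second term of \eqref{eq:main}.

The shared cap must be correct with probability $1-\delta$. As observed in \cite{gw}, one can afford to misjudge $s\approx L/\log n$ coordinates. We take a median in each direction of a net of $s$-sparse unit vectors and fit a vector to these medians, as Lugosi and Mendelson \cite{lm} do for mean estimation. A union bound then limits both the number and the size of the large errors. This replaces the shelves.

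\subsubsection{Overview of Lower Bounds}

As in \cite{anpw,lw,gw}, the input is a Gaussian vector with some large ``spikes'' added.

{\bf The $\Omega(n^\gamma k)$ bound.} We use the instance of \cite{lw,gw}, in which one spike has one of two heights. Convexity of relative entropy gives the bound in one line.

{\bf The $\Omega(n^\gamma k^{2/p}\log n)$ bound.} The proof in \cite{gw} compares no spikes with $\Theta(L)$ spikes, conditioned on all of them landing on short columns of $S$. We keep the short columns, but compare $t=\Theta(k)$ spikes with $(1+\Theta(\eps))t$ spikes. Counting about $\eps^{-2}$ large coordinates is also the source of the factor $\eps^{-4/p}$ in a bit lower bound of Woodruff and Zhang \cite{wz}.

This term of \eqref{eq:main} matters only when $k$ is polylogarithmic in $n$. By a calculation from \cite{anpw}, one spike on a short column moves the sketch by $n^{-\Omega(1)}$ in total variation. So the triangle inequality removes all such spikes, and no high moments are needed. The number of remaining spikes is binomial in both cases, and the two binomials overlap by much more than $\delta$.

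\section{Our Lower Bounds}\label{sec:lb}

In this section $\delta\le1/3$ and $\eps\le\eps_0$, where $\eps_0<1$ is any fixed number on which constants may depend. We may assume that $n$ is large and even. By taking the median of a constant number of runs, we may assume $\delta\le\delta_0$ for a small constant $\delta_0$. We may also assume that $r\le n$ and that $S$ has $r$ orthonormal rows, since an orthonormal basis of a space containing the rows gives at least as much information. Let $S_i$ be the $i$th column and let $g\sim N(0,I_n)$. Then
\[
Sg\sim N(0,I_r),\qquad \sum_i\norm{S_i}_2^2=\sum_{i,j}\ip{S_i}{S_j}^2=r .
\]

\subsection{Preliminaries}

\begin{fact}[{see \cite[Chapter 2]{tsybakov}}]\label{fact:div}
The two error probabilities of any test between distributions $P$ and $Q$ sum to at least
$1-\TV(P,Q)=\int\min(dP,dQ)\ge\frac12e^{-\KL(P\|Q)}$. Moreover $\TV(P,Q)\le\sqrt{\chi^2(P\|Q)}$.
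\end{fact}

\begin{fact}[{\cite[p.~97]{is}}]\label{fact:chi}
If $X,X'$ are independent samples from a finitely supported distribution $\mu$ on $\R^r$, then $\chi^2(N(0,I_r)*\mu\,\|\,N(0,I_r))=\E\,e^{\ip{X}{X'}}-1$.
\end{fact}

\begin{fact}[{\cite[Theorem 5.6]{blm}}]\label{fact:conc}
If $f:\R^n\to\R$ is $\lambda$-Lipschitz for the Euclidean norm, then $\Pr[|f(g)-\E f(g)|\ge\lambda u]\le2e^{-u^2/2}$ for all $u>0$.
\end{fact}

For $f\ge0$, integrating this tail shows that $(\E f(g)^p)^{1/p}$ is within $O(\lambda)$ of $\E f(g)$. Hence, with probability at least $1-\delta$,
\begin{equation}\label{eq:conc}
f(g)=(\E f(g)^p)^{1/p}\pm O(\lambda\sqrt L).
\end{equation}

Let $\rho=(1+\eps)/(1-\eps)=1+O(\eps)$. Given a threshold $A>0$, call $x$ \emph{small} if $\norm{x}_p\le A$ and \emph{large} if $\norm{x}_p>\rho A$. Comparing a correct estimate with $(1+\eps)A^p$ tells small vectors from large ones. Suppose one input distribution is small and another is large, each with probability at least $1-\delta$. For some fixing of the algorithm's randomness, the two error probabilities of this test sum to at most $4\delta$. By Fact~\ref{fact:div}, the two laws $P,Q$ of $Sx$ then satisfy, in either order,
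\begin{equation}\label{eq:kl}
\KL(P\|Q)\ge\ln\frac1{8\delta}\ge\frac L2 .
\end{equation}

Let $c_p=\E|g_1|^p$ and $\psi(a)=\E|g_1+a|^p-c_p$. The function $\psi$ is convex, $\psi(0)=0$, and $\psi(a)/a^p\to1$ as $a\to\infty$. For $u\in\R^n$ put $\Psi(u)=\sum_i\psi(u_i)$, so that $\E\norm{g+u}_p^p=c_pn+\Psi(u)$.

\begin{lemma}\label{lem:gap}
Let $p>2$, $k\le n^{2/p}$ and $\theta=K\eps$, where $K$ is a large constant that does not depend on $\delta_0$. For every $\Delta\in[n/2,2n]$ there is a threshold with the following property. If $\Psi(u)=\Delta$ then $g+u$ is small, and if $\Psi(u)\ge(1+\theta)\Delta$ then $g+u$ is large, in each case with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $\phi=(c_pn+\Delta)^{1/p}=\Theta(n^{1/p})$. The map $g\mapsto\norm{g+u}_p$ is $1$-Lipschitz and $\sqrt L\le\eps n^{1/p}$. By \eqref{eq:conc}, with probability at least $1-\delta$ the norm is within $C\eps\phi$ of $(c_pn+\Psi(u))^{1/p}$, for a constant $C$. This center equals $\phi$ in the first case, and is at least $(1+\Omega(\theta))^{1/p}\phi$ in the second. Take $A=(1+C\eps)\phi$. It suffices that $1+\Omega(\theta)$ exceed $(\rho(1+C\eps)+C\eps)^p=1+O(\eps)$, which holds for large $K$.
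\end{proof}

\subsection{The $\Omega(n^\gamma k)$ Lower Bound}\label{sec:lb1}

Let $p>2$ and suppose first that $k\le n^{2/p}$. Let $a=n^{1/p}$, and let $I\in[n]$ be uniform and independent of $g$.

\smallskip\noindent{\bf Case 1:} $x=g+ae_I$.\qquad {\bf Case 2:} $x=g+(1+\theta)ae_I$.\smallskip

Convexity gives $\psi((1+\theta)a)\ge(1+\theta)\psi(a)$, so Lemma~\ref{lem:gap} applies with $\Delta=\psi(a)$. Given $I=i$, the two sketches are Gaussians with identity covariance whose means differ by $\theta aS_i$. By \eqref{eq:kl} and the joint convexity of $\KL$,
\[
\frac L2\le\frac1n\sum_i\frac{\theta^2a^2\norm{S_i}_2^2}{2}=\frac{\theta^2r}{2n^\gamma}.
\]
Thus $r=\Omega(n^\gamma k)$. If $k>n^{2/p}$, increase $\eps$ toward $\eps_0$ and $\delta$ toward $\delta_0$ until $k=n^{2/p}$. This only makes the problem easier, so $r=\Omega(n)$.

\subsection{The $\Omega(n^\gamma k^{2/p}\log n)$ Lower Bound}\label{sec:lb2}

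We may assume $k^\gamma\le\ln n$, since otherwise $k^{2/p}\ln n\le k$. Then $k\le n^{2/p}$, and Section~\ref{sec:lb1} gives $r=\Omega(n^\gamma)$. Set
\[
t=\lfloor L/(8\theta^2)\rfloor,\qquad d=\lceil\theta t\rceil,\qquad a=(n/t)^{1/p}.
\]
As $\delta_0$ is small, $t=\Theta(k)$ and $\theta t\ge1$. Hence $d\le2\theta t$, $d^2/t\le L/2$, and $t+d=O(\log^{1/\gamma}n)$. A \emph{spike} is a vector $ae_I$ with $I\in[n]$ uniform. All spikes are independent of each other and of $g$.

\smallskip\noindent{\bf Case 1:} $x$ is $g$ plus $t$ spikes.\qquad{\bf Case 2:} $x$ is $g$ plus $t+d$ spikes.\smallskip

We use the threshold of Lemma~\ref{lem:gap} for $\Delta=t\psi(a)$. Suppose for a contradiction that $r\le\frac\gamma{16}n^\gamma t^{2/p}\ln n$, that is,
\[
\lambda:=2a^2r/n\le(\gamma/8)\ln n .
\]
Fix the algorithm's randomness arbitrarily. Let $W$ index the $n/2$ shortest columns of $S$, so that $\norm{S_i}_2^2\le2r/n$ for $i\in W$.

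\begin{lemma}\label{lem:spike}
If $\mu$ is the law of $aS_i$ for uniform $i\in W$, then $\TV(N(0,I_r)*\mu,N(0,I_r))=O(n^{-\gamma/8})$.
\end{lemma}

\begin{proof}
Let $i,j\in W$ be independent and uniform. We always have $a^2|\ip{S_i}{S_j}|\le\lambda$, and Cauchy--Schwarz gives $\E|\ip{S_i}{S_j}|\le2\sqrt r/n$. By Fact~\ref{fact:chi} and the inequality $e^z-1\le|z|e^{|z|}$, the $\chi^2$-divergence is at most
\[
e^\lambda\cdot\frac{2a^2\sqrt r}{n}=\frac{\lambda e^\lambda}{\sqrt r}\le\frac{n^{\gamma/4}}{\sqrt r}=O(n^{-\gamma/4}).
\]
Now apply Fact~\ref{fact:div}.
\end{proof}

Condition, in both cases, on exactly $y$ spikes falling outside $W$, where $0\le y\le t$. The input is then distributed as the independent sum of $g$, of $y$ spikes uniform outside $W$, and of at most $t+d$ spikes uniform in $W$. Delete the spikes in $W$ one at a time. Convolution does not increase total variation, so by Lemma~\ref{lem:spike} the law of $Sx$ moves by $O((t+d)n^{-\gamma/8})=o(1)$ in all. What remains is the same in both cases. So the two conditional laws of $Sx$ are $o(1)$ apart.

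Under the same conditioning, the spike positions are distinct with probability $1-O((t+d)^2/n)$. By Lemma~\ref{lem:gap}, the input is therefore small in Case~1 and large in Case~2 with probability at least $1-\delta-o(1)$. Hence the two conditional probabilities of an incorrect estimate sum to at least $1-2\delta-o(1)\ge1/2$.

The number of spikes outside $W$ has law $b_t$ in Case~1 and $b_{t+d}$ in Case~2, where $b_m(y)=\binom my2^{-m}$. By Jensen's inequality,
\[
\KL(b_t\|b_{t+d})=\E_{y\sim b_t}\sum_{i=1}^d\ln\frac{2(t+i-y)}{t+i}\le\sum_{i=1}^d\ln\frac{t+2i}{t+i}\le\frac{d^2}t\le\frac L2 .
\]
By Fact~\ref{fact:div}, the two unconditional probabilities of an incorrect estimate sum to at least
\[
\frac12\sum_y\min\{b_t(y),b_{t+d}(y)\}\ge\frac14e^{-L/2}=\frac{\sqrt\delta}4>2\delta .
\]
This holds for every fixing of the randomness, and the input distributions do not depend on that fixing. But the average of the sum is at most $2\delta$, a contradiction. We have proved the following.

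\begin{theorem}\label{thm:lb}
Fix $p>2$ and $\eps_0<1$. For $0<\eps\le\eps_0$ and $0<\delta\le1/3$, every linear sketch that $(\eps,\delta)$-approximates $F_p$ has dimension
\[
\Omega\Bigl(\min\bigl\{n,\ n^{1-2/p}\bigl(\eps^{-2}\log(1/\delta)+\eps^{-4/p}\log^{2/p}(1/\delta)\log n\bigr)\bigr\}\Bigr).
\]
\end{theorem}

Inequality \eqref{eq:kl} also handles the instance that \cite{gw} use for small $p$.

\begin{theorem}\label{thm:small}
Let $1\le p\le2$, let $\eps,\delta$ be as above, and let $n\ge Ck$ for a large constant $C$. Then the sketching dimension is $\Omega(\eps^{-2}\log(1/\delta))$.
\end{theorem}

\begin{proof}
The $\ell_p$-norm is $n^{1/p-1/2}$-Lipschitz, so \eqref{eq:conc} gives $\norm{g}_p=(1\pm\eps/2)(c_pn)^{1/p}$ with probability at least $1-\delta$. On this event $g$ is small and $(1+\theta)g$ is large, for a suitable threshold and some $\theta=O(\eps)$. By \eqref{eq:kl}, $L/2\le\KL(N(0,(1+\theta)^2I_r)\,\|\,N(0,I_r))\le r\theta^2$.
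\end{proof}

\section{Algorithm}\label{sec:alg}

Let $p>2$ and $0<\eps<1$. We may assume that $\delta\le1/3$, so that $L>1$, and that $n=2^J$. We may also assume $k\le n^{2/p}$, since otherwise we can afford to store $x$. For $w\in\R^n$ and $U\subseteq[n]$, let $w_U$ be $w$ with the coordinates outside $U$ set to zero.

\subsection{Estimating $F_p$}

\emph{Tables.} A \emph{table} for $z$ with $B$ buckets \cite{ccf} stores $\Phi z\in\R^B$, where the $i$th column of $\Phi$ is $\sigma(i)e_{c(i)}$. The buckets $c(i)\in[B]$ are uniform and pairwise independent. The signs $\sigma(i)$ are uniform, $4$-wise independent, and independent of $c$. Each table has its own randomness, and we round $B$ up to a power of two. If $z$ has at most $N$ nonzero coordinates and $\norm{v}_2=1$, then expanding the square and applying H\"older's inequality gives
\begin{equation}\label{eq:var}
\E\bigl(\ip{\Phi v}{\Phi z}-\ip vz\bigr)^2=\frac1B\sum_{i<i'}(v_iz_{i'}+v_{i'}z_i)^2\le\frac{2\norm{z}_2^2}B\le\frac{2N^\gamma\norm{z}_p^2}B .
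\end{equation}

\medskip\noindent\emph{Caps.} Let $0<\alpha\le1\le D$. A vector $h\ge0$ is an \emph{$(\alpha,D)$-cap} for $z$ if $\norm{h}_p\le6\norm{z}_p$ and the \emph{overflow} $q_i=|z_i|^p-\min(|z_i|,h_i)^p$ can be written as $q=a+b$ with
\[
\sqrt D\,\norm{a}_2+\norm{b}_1\le2\cdot8^p\alpha F_p(z).
\]
The point of this condition is that sampling at rate $1/D$ estimates $\sum_iq_i$ well.

The \emph{cap structure} for a vector $z$ with at most $N$ nonzero coordinates has three more parameters: integers $s\le n$ and $R$, and a number $\Lambda\ge2$. It consists of $R$ tables for $z$, each with
\[
B=256\,\Lambda^2N^\gamma\alpha^{-4/p}\bigl(1+D^{2/p}/s\bigr)
\]
buckets. For every set of $s$ coordinates, fix a $\frac12$-net of at most $5^s$ points in the Euclidean unit sphere on those coordinates. Let $V$ be the union of these nets, so $|V|\le(5n)^s$. The structure is decoded as follows.
\begin{enumerate}
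\item For $v\in V$, let $m_v$ be the median of $\ip{\Phi v}{\Phi z}$ over the $R$ tables.
\item Let $\hat z\in\R^n$ minimize $\max_{v\in V}|\ip v{\hat z}-m_v|$.
\item Let $T$ index the $\kappa=\lceil D/\alpha^2\rceil$ largest values $|\hat z_i|$, or all of them if $\kappa\ge n$. Output $h_i=2|\hat z_i|$ for $i\in T$, and $h_i=0$ otherwise.
\end{enumerate}

\noindent\emph{Levels.} We choose $[n]=U_0\supset U_1\supset\dots\supset U_J$ by a knockout tournament. The set $U_l$ has one element in each dyadic interval of length $2^l$. For each dyadic interval of length $2^{l+1}$, a fair coin picks one half, and the element of $U_l$ in that half advances to $U_{l+1}$. The coins are pairwise independent within a level and independent across levels. For each $l<J$ we keep one table $\Phi_l$ for $x_{U_l}$ with
\[
B_l=\eps^{-2}n^\gamma2^{-\gamma l/2}
\]
buckets. We store the single coordinate in $U_J$ exactly.

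\medskip\noindent\emph{Stages.} Let $l_0=0$, $l_1=\lceil\log_2L\rceil$, and $l_{j+1}=\min(l_j+j^2,J)$ for $j\ge1$, stopping when $J$ is reached. \emph{Stage} $j$ consists of the levels $l_j\le l<l_{j+1}$. It has a cap structure for $x_{U_{l_j}}$ with $N=n/2^{l_j}$ and the following parameters.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Stage & $\alpha$ & $D$ & $s$ & $\Lambda$ & $R$\\
\hline
$0$ & $\eps$ & $2L$ & $\lceil L/\ln n\rceil$ & $2$ & $\lceil s\log_2(5n)+\log_2(2/\delta)\rceil$\\
$j\ge1$ & $\eps2^{-j}$ & $2^{j^2}$ & $1$ & $2^{j^2}$ & $\lceil j^{-2}\log_2(80n^2)\rceil$\\
\hline
\end{tabular}
\end{center}
Call its output $h^j$. In every stage $D\ge2^{l_{j+1}-l_j}$. The stages grow in length only to keep the worst-case update time small.

\medskip\noindent\emph{The estimator.} For $w\in\R^n$ let $M_l(w)=2^l\sum_{i\in U_l}w_i$, and let $f_i=|x_i|^p$. For a level $l$ in stage $j$ and $i\in U_l$, put
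\[
\tilde x^l_i=\ip{\Phi_le_i}{\Phi_lx_{U_l}},\qquad y^l_i=\min\bigl(|\tilde x^l_i|,\,h^j_i\bigr)^p .
\]
One \emph{copy} of the estimator is
\[
Z=M_J(f)+\sum_{l<J}\bigl(M_l(y^l)-M_{l+1}(y^l)\bigr).
\]
We keep $m=\lceil2\log_2(2/\delta)\rceil$ copies. They share the cap structure of stage $0$, which is possible because $U_0=[n]$, and are otherwise independent. The output $\hat F_p$ is their median.

\subsection{Analysis}

\begin{lemma}\label{lem:cap}
The cap structure outputs an $(\alpha,D)$-cap for $z$ with probability at least $1-(5n)^s\Lambda^{-R}$.
\end{lemma}

\begin{proof}
If $z=0$ then $h=0$. Otherwise scale so that $\norm{z}_p=1$. Put $\tau=\kappa^{-1/p}$ and $\eta=\min(\alpha^{2/p},\sqrt s\,\tau)$. Since $\kappa\le2D/\alpha^2$, we have $B\ge128\Lambda^2N^\gamma/\eta^2$. By \eqref{eq:var} and Chebyshev's inequality, one table misses $\ip vz$ by more than $\eta/4$ with probability at most $(2\Lambda)^{-2}$. So $m_v$ does so with probability at most $2^R(2\Lambda)^{-R}=\Lambda^{-R}$. By a union bound, we may assume that $|m_v-\ip vz|\le\eta/4$ for all $v\in V$.

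The error $\zeta=\hat z-z$ then satisfies $|\ip v\zeta|\le\eta/2$ for all $v\in V$. Let $X$ index the $s$ largest values $|\zeta_i|$. Some $v$ in the net on $X$ has $\ip v\zeta\ge\norm{\zeta_X}_2/2$, so $\norm{\zeta_X}_2\le\eta$. Therefore
\[
\norm{\zeta_X}_p\le\alpha^{2/p}\le1,\qquad\text{and}\qquad|\zeta_i|\le\eta/\sqrt s\le\tau\quad\text{for }i\notin X .
\]
It follows that $\norm{\hat z_T}_p\le\norm{z}_p+\norm{\zeta_X}_p+\kappa^{1/p}\tau\le3$. Hence $\norm{h}_p\le6$, and $|\hat z_i|\le3\tau$ for $i\notin T$. In particular $|\hat z_i|\le h_i/2+3\tau$ for every $i$.

If $q_i>0$ then $h_i<|z_i|$, so $|z_i|\le|z_i|/2+3\tau+|\zeta_i|$ and thus $|z_i|\le8\max(\tau,|\zeta_i|)$. Let $a$ be the part of $q$ on the coordinates with $|\zeta_i|\le\tau$. Let $b$ be the rest, which is supported in $X$. As $0\le q_i\le|z_i|^p$,
\[
\norm{a}_2^2\le(8\tau)^p\sum_i|z_i|^p\le8^p\alpha^2/D,\qquad\norm{b}_1\le8^p\norm{\zeta_X}_p^p\le8^p\alpha^2 .\qedhere
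\]
\end{proof}

So $h^0$ fails to be a cap with probability at most $\delta/2$. In a given copy, each $h^j$ with $j\ge1$ fails with probability at most $1/(16n)$, and there are at most $n$ stages.

\begin{lemma}\label{lem:sample}
Let $l\le l'$, and fix $U_l$ and $w\in\R^n$. Over the remaining coins, $\E M_{l'}(w)=M_l(w)$ and
\[
\E|M_l(w)-M_{l'}(w)|\le2^{l+1}\min\bigl\{\norm{w_{U_l}}_1,\ 2^{(l'-l)/2}\norm{w_{U_l}}_2\bigr\}.
\]
\end{lemma}

\begin{proof}
An element of $U_l$ reaches $U_{l'}$ with probability $2^{l-l'}$. This gives the expectation and the $\ell_1$ bound. For $l\le u<l'$ we have $M_u(w)-M_{u+1}(w)=2^u\sum\pm(w_i-w_{i'})$, where the sum is over the competing pairs in $U_u$ and the signs are the coins. Given the earlier coins, this has mean zero and second moment at most $2\cdot4^u\norm{w_{U_u}}_2^2$. The last quantity has expectation $2^{u+l+1}\norm{w_{U_l}}_2^2$. Summing these orthogonal increments gives $\E(M_l(w)-M_{l'}(w))^2\le2^{l'+l+1}\norm{w_{U_l}}_2^2$.
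\end{proof}

\begin{lemma}\label{lem:copy}
Fix any value of $h^0$ that is an $(\eps,2L)$-cap for $x$. Then $|Z-F_p(x)|=O(\eps F_p(x))$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
Write $F=F_p(x)$, so that $\E M_l(f)=M_0(f)=F$ for all $l$. For the analysis, replace any $h^j$ that is not a cap by the vector of absolute values of $x_{U_{l_j}}$, which is a cap with no overflow. This changes $Z$ with probability at most $1/16$. Each $h^j$ still depends only on $U_{l_j}$ and on its own cap structure. By Markov's inequality, it suffices to show that now $\E|Z-F|=O(\eps F)$.

Let $q^j$ be the overflow of $h^j$. For a level $l$ in stage $j$, let $w^l_i=y^l_i-\min(|x_i|,h^j_i)^p$ for $i\in U_l$, and $w^l_i=0$ otherwise. Then $y^l-f=w^l-q^j$ on $U_l$. Replacing every $y^l$ by $f$ in the definition of $Z$ gives $F$, so
\begin{equation}\label{eq:split}
Z-F=\sum_{l<J}\bigl(M_l(w^l)-M_{l+1}(w^l)\bigr)-\sum_j\bigl(M_{l_j}(q^j)-M_{l_{j+1}}(q^j)\bigr).
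\end{equation}

\emph{The overflow terms.} Condition on $U_{l_j}$ and $h^j$, and write $q^j=a+b$ as in the definition of a cap. Apply the $\ell_2$ bound of Lemma~\ref{lem:sample} to $a$ and the $\ell_1$ bound to $b$. The $j$th term of the second sum then has conditional expected absolute value at most
\[
2^{l_j+1}\bigl(\sqrt D\norm{a}_2+\norm{b}_1\bigr)=O(\eps2^{-j})\,M_{l_j}(f).
\]
Its expected absolute value is therefore $O(\eps2^{-j}F)$.

\emph{The noise terms.} Let $l$ be in stage $j$, write $h=h^j$, and condition on $U_l$ and $h$. By \eqref{eq:var} with $N=n/2^l$ and $B=B_l$, every $i\in U_l$ satisfies
\[
\E(\tilde x^l_i-x_i)^2\le2\eps^22^{-\gamma l/2}\norm{x_{U_l}}_p^2 .
\]
The function $u\mapsto\min(|u|,h_i)^p$ is $ph_i^{p-1}$-Lipschitz, so $|w^l_i|\le ph_i^{p-1}|\tilde x^l_i-x_i|$. Since $2p-2\ge p$, we have $\sum_{i\in U_l}h_i^{2p-2}\le\norm{h_{U_l}}_p^{2p-2}$. Hence
\[
\E\norm{w^l}_2\le2p\,\eps2^{-\gamma l/4}\,\norm{h_{U_l}}_p^{p-1}\norm{x_{U_l}}_p\le2p\,\eps2^{-\gamma l/4}\sum_{i\in U_l}(h_i^p+f_i).
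\]
The coins that choose $U_{l+1}$ from $U_l$ are independent of $U_l$ and $w^l$. Apply Lemma~\ref{lem:sample} with $l'=l+1$ and remove the conditioning. Writing $H_i=h_i^p+f_i$, we get
\[
\E|M_l(w^l)-M_{l+1}(w^l)|=O(\eps2^{-\gamma l/4})\,\E M_l(H).
\]
The vector $H$ does not depend on the coins tossed after $U_{l_j}$ is chosen. By Lemma~\ref{lem:sample} and the norm bound on a cap, $\E M_l(H)=\E M_{l_j}(H)\le(6^p+1)\,\E M_{l_j}(f)=O(F)$.

Both sums in \eqref{eq:split} are thus bounded in expectation by geometric series with sum $O(\eps F)$.
\end{proof}

As usual, we count an arithmetic operation on counters or on $O(\log n)$-bit field elements as one step. Each of our hash functions is a random polynomial of degree at most $3$ over a field of characteristic two. It takes $O(1)$ words to store and $O(1)$ steps to evaluate.

\begin{theorem}\label{thm:ub}
Fix $p>2$. For all $0<\eps<1$ and $0<\delta\le7/8$, there is a linear sketch that $(\eps,\delta)$-approximates $F_p$ and has dimension
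\[
O\Bigl(n^{1-2/p}\bigl(\eps^{-2}\log(1/\delta)+\eps^{-4/p}\log^{2/p}(1/\delta)\log n\bigr)\Bigr).
\]
Its worst-case update time, and the number of words in its random seed, are $O(\log n\log(1/\delta))$.
\end{theorem}

\begin{proof}
\emph{Correctness.} With probability at least $1-\delta/2$, the vector $h^0$ is a cap. Given such an $h^0$, the copies are independent. By Lemma~\ref{lem:copy}, their median has error $O(\eps F_p(x))$ except with probability $2^m8^{-m/2}\le\delta/2$. It remains to divide $\eps$ by a constant at the outset.

\emph{Dimension.} The shared structure has $R=O(s\log n)=O(L+\log n)$ tables. Its size is
\[
O(s\log n)\cdot O\bigl(n^\gamma\eps^{-4/p}(1+L^{2/p}/s)\bigr)=O\bigl(n^\gamma\eps^{-4/p}(L+L^{2/p}\log n)\bigr).
\]
In one copy, the level tables have total size $\sum_lB_l=O(n^\gamma\eps^{-2})$. Stage $j\ge1$ has $N\le(n/L)2^{-(j-1)^3/3}$, so the private cap structures have total size
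\[
O\bigl((n/L)^\gamma\eps^{-4/p}\log n\bigr)\sum_{j\ge1}2^{3j^2+2j-\gamma(j-1)^3/3}=O\bigl((n/L)^\gamma\eps^{-4/p}\log n\bigr).
\]
There are $O(L)$ copies. Since $L^{1-\gamma}=L^{2/p}$ and $\eps^{-4/p}\le\eps^{-2}$, the stated bound follows.

\emph{Time and seed.} One copy has $J$ hash functions for its coins, $J$ level tables, and $\sum_j\lceil j^{-2}\log_2(80n^2)\rceil=O(\log n)$ tables in its at most $J$ private stages. Together with the shared structure, this makes $O(L\log n)$ hash functions and tables. An update evaluates each hash function at most once and changes at most one counter in each table.
\end{proof}

\end{document}
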